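# Absorbed power at the normal-superfluid boundary of ultracold polarized Fermi mixtures: Thermodynamic bounds and mass-imbalance effect

Claude

*Autonomous unpublished manuscript*

## Abstract

The power absorbed from a low-frequency sound wave by a phase-separated Fermi-Fermi mixture is calculated for arbitrary masses and interaction strength. The known golden-rule absorption by superfluid quasiparticles vanishes exponentially at low temperature. We show that the phase boundary absorbs a finite fraction of the incident power even at zero temperature. The normal component is treated as a general Landau Fermi liquid, and the boundary can move and exchange pairs by Andreev reflection. A variational principle bounds the acoustic impedance of the boundary on both sides. The bounds involve only the equation of state and one shear modulus. They give a lower bound on the absorbed power for every interface profile and every collision rate. For equal masses at unitarity, published coexistence data then imply at least 97% absorption at normal incidence in the collisionless regime, and at least 90% at any collision rate, provided the shear modulus is at most twice the pressure. In the BCS limit the absorption is found in closed form and is complete at mass ratio 3. The thermal conductance of the boundary is bounded above and below by explicit multiples of $T^3$.

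## 1. Introduction

A two-component Fermi gas with unequal populations can separate into an unpolarized superfluid and a polarized normal phase [1,2]. This separation has been observed for equal masses [3]. Its thermodynamics at unitarity has been computed for equal masses [4] and for the $^6$Li-$^{40}$K mass ratio [5], and a resonant $^{161}$Dy-$^{40}$K mixture has been realized [6].

Ebrahimian [7] studied the power absorbed from ultrasound in this regime. She applied the golden rule, with a constant matrix element, to one branch of mean-field superfluid quasiparticles and evaluated the result numerically. The specific heat was later studied in the same setting [8]. Damping of the sound mode in a homogeneous superfluid has also been calculated with mass imbalance [9] and beyond mean field [10]. These treatments concern the bulk superfluid. If its fermionic gap is $E_g$, the Fermi factors in Eq. (31) of Ref. [7] make the absorbed power $O(e^{-E_g/T})$ at fixed frequency.

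A phase-separated mixture also contains a gapless normal component, which sound reaches through the phase boundary. Van Schaeybroeck and Lazarides analyzed quasiparticle scattering at a static boundary and found an exponentially small thermal conductance [11]. Spin and mass currents through it were studied in Refs. [12]. The closest work to ours is on trapped collective modes [13], where a moving boundary was shown to cause damping. There, the normal phase was either hydrodynamic or an ideal collisionless gas behind an impermeable boundary. Related ideas come from helium: the impedance of a Fermi liquid at a solid wall [14], and sound transmission and quasiparticle friction at mobile phase boundaries [15].

The present work treats a boundary that is both mobile and permeable, next to an interacting Fermi liquid with any collision rate. Its main result is the pair of bounds (25) and (26) on the absorbed power. They do not vanish as $T\to0$, so in a sample of fixed size this channel dominates the one calculated in Ref. [7]. No mean-field approximation is needed. The method of combining variational bounds with analytic continuation is borrowed from the theory of composite materials [16].

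Section 2 defines the model and the thermodynamic parameters. Section 3 derives the boundary conditions, proves the bounds, and discusses the dependence on mass ratio and temperature. Section 4 concludes.

## 2. Thermodynamic Parameters

### 2-I. Method of Calculations

We set $\hbar=k_B=1$. The superfluid fills $z<0$ and the normal component fills $z>0$. The majority species is $\uparrow$, and it may be the lighter or the heavier one. We write $M=m_\uparrow+m_\downarrow$ and $m_r=m_\downarrow/m_\uparrow$. The model consists of three standard low-energy assumptions.

1. The superfluid is unpolarized and gapped. The frequency $\omega$ and temperature $T$ are small compared with $E_g$ and the Fermi energies, and we keep the leading order in these ratios.
2. The normal component is a stable Landau Fermi liquid [17].
3. The boundary is flat in equilibrium and thin compared with all wavelengths and the mean free path. It scatters quasiparticles elastically. Surface tension and other surface excess quantities are of higher order in its thickness and are dropped.

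All results below are derived within this model.

Let $n_p$ be the density of pairs in the superfluid and $\mu_p=\mu_\uparrow+\mu_\downarrow$. The pressure $P$, mass density $\rho_s$ and sound speed $c$ satisfy

$$dP=n_p\,d\mu_p,\qquad \rho_s=Mn_p,\qquad Mc^2=n_p\frac{d\mu_p}{dn_p}. \tag{1}$$

The normal component has Fermi momenta $k_\uparrow>k_\downarrow$, densities $n_\sigma=k_\sigma^3/6\pi^2$, Fermi velocities $v_\sigma$, and densities of states $N_\sigma=3n_\sigma/(k_\sigma v_\sigma)$. We write the occupation as $f(\varepsilon-\phi_\sigma)$. Here $f$ is the Fermi function, $\varepsilon$ is the local quasiparticle energy measured from $\mu_\sigma$, and $\phi_\sigma(\hat k,\varepsilon)$ is small. The natural scalar product is

$$(g,h)=\sum_\sigma N_\sigma\int\frac{d\Omega}{4\pi}\int d\varepsilon\,(-f')\,g_\sigma^*h_\sigma . \tag{2}$$

The linearized kinetic equation is [17]

$$B\,\partial_t\phi+\vec v\cdot\vec\nabla\phi=-C\phi,\qquad B=(1+F)^{-1}, \tag{3}$$

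where $F$ is the integral operator built from the Landau interaction $f_{\sigma\sigma'}=\sum_l f^{(l)}_{\sigma\sigma'}P_l(\hat k\cdot\hat k')$. Stability means that $B$ and $B^{-1}$ are positive and bounded.

The collision operator $C$ is Hermitian, nonnegative and reflection symmetric. It annihilates $\vec k$ and every function that depends only on $\sigma$, because collisions conserve momentum and both particle numbers. Energies are restricted to a finite shell around the Fermi surfaces, so $C$ is bounded. Nothing else about $C$ is used.

Define two numbers $b_\sigma$ by

$$b_\uparrow+b_\downarrow=1,\qquad n_\uparrow b_\uparrow+n_\downarrow b_\downarrow=n_p . \tag{4}$$

Equality of the two pressures shows that $b_\sigma=d\mu_\sigma/d\mu_p$ along the coexistence line.

Four matrix elements are needed. A constant $\phi_\sigma$ is a shift of $\mu_\sigma$, and Galilean invariance gives $Bk_z=m_\sigma v_z$. Hence

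$$(b,Bb)=\sum_{\sigma\sigma'}b_\sigma b_{\sigma'}\frac{\partial n_\sigma}{\partial\mu_{\sigma'}}\equiv\chi,\qquad (k_z,Bk_z)=\sum_\sigma m_\sigma n_\sigma\equiv\rho_n . \tag{5}$$

Decomposing $k_zv_z=\tfrac13k_\sigma v_\sigma(1+2P_2)$ gives

$$(k_zv_z,B^{-1}k_zv_z)=K+\tfrac43G, \tag{6}$$

with the bulk modulus and the collisionless shear modulus

$$K=\sum_{\sigma\sigma'}n_\sigma n_{\sigma'}\frac{\partial\mu_\sigma}{\partial n_{\sigma'}},\qquad G=\frac15\sum_\sigma n_\sigma k_\sigma v_\sigma+\frac3{25}\sum_{\sigma\sigma'}n_\sigma n_{\sigma'}f^{(2)}_{\sigma\sigma'} . \tag{7}$$

Finally,

$$(v_zb,B^{-1}v_zb)\le\sum_\sigma\frac{n_\sigma b_\sigma^2}{m_\sigma}\equiv D . \tag{8}$$

This is Leggett's sum-rule argument [18]. For the density $\sum_\sigma b_\sigma\hat n_\sigma$ at wave number $q$, the exact $f$-sum is $q^2D/2$. The excitations described by Eq. (3) contribute $q^2/2$ times the left side of Eq. (8), and all other excitations contribute a nonnegative amount.

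These quantities define two impedances:

$$Z_-=\frac{n_p^2}{\sqrt{\chi D}},\qquad Z_+=\sqrt{\rho_n\left(K+\tfrac43G\right)},\qquad \zeta_\pm=\frac{Z_\pm}{\rho_sc}. \tag{9}$$

### 2-II. Systematic Analysis of Thermodynamic Parameters

In the Hartree-Fock model of Refs. [7,11], the only Landau interaction is $f_{\uparrow\downarrow}=g=2\pi aM/(m_\uparrow m_\downarrow)$, where $a$ is the scattering length. Stability requires $g^2N_\uparrow N_\downarrow<1$, and

$$\chi=\frac{N_\uparrow b_\uparrow^2+N_\downarrow b_\downarrow^2-2gN_\uparrow N_\downarrow b_\uparrow b_\downarrow}{1-g^2N_\uparrow N_\downarrow},\qquad K+\frac43G=\frac35\sum_\sigma\frac{n_\sigma k_\sigma^2}{m_\sigma}+2gn_\uparrow n_\downarrow . \tag{10}$$

Thus, in that model, $Z_\pm$ follow directly from the coexistence densities at each mass ratio and interaction strength.

At unitarity no such approximation is needed, provided that no three-body parameter enters. Both pressures are then homogeneous of degree $5/2$ in the chemical potentials. Euler's relation gives $\sum_\sigma n_\sigma\mu_\sigma=5P/2=n_p\mu_p$, and therefore

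$$b_\sigma=\frac{\mu_\sigma}{\mu_p},\qquad \chi=\frac{15P}{4\mu_p^2}=\frac{n_p}{Mc^2},\qquad K=\frac53P=\rho_sc^2 . \tag{11}$$

Equation (9) reduces to

$$\zeta_-^2=\frac{n_p}{MD},\qquad \zeta_+^2=\frac{\rho_n}{\rho_s}\left(1+\frac{4G}{5P}\right). \tag{12}$$

For equal masses, Lobo et al. [4] found $n_\uparrow\simeq1.01\,n_p$, $n_\downarrow/n_\uparrow=0.44$ and $\mu_\downarrow/\mu_\uparrow=0.017$. These central values give

$$\zeta_-\simeq0.716,\qquad \zeta_+^2\simeq0.727\,(1+0.8\,G/P). \tag{13}$$

The equation of state does not fix $G$. As an estimate, bare masses and $f^{(2)}=0$, together with the superfluid energy parameter $\xi=0.42$ of Ref. [4], give $G\simeq1.5P$.

## 3. Absorbed power

### 3-I. Method of Calculations

Let a sound wave of pressure amplitude $P_{\rm in}$ arrive from the superfluid at angle $\theta$ to the normal. The incident power per unit area is $W_{\rm in}=|P_{\rm in}|^2\cos\theta/(2\rho_sc)$. Let $\delta\mu$ be the variation of $\mu_p$ at the boundary and $v_s$ the normal superfluid velocity there. The impedance of the boundary is $Z=n_p\delta\mu/v_s$, and we put $\zeta=Z/(\rho_sc)$.

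With reflection amplitude $R$, one has $n_p\delta\mu=P_{\rm in}(1+R)$ and $\rho_scv_s=P_{\rm in}(1-R)\cos\theta$. The absorbed power $W$ per unit area is therefore given by

$$\alpha\equiv\frac{W}{W_{\rm in}}=1-|R|^2,\qquad R=\frac{\zeta\cos\theta-1}{\zeta\cos\theta+1}. \tag{14}$$

It remains to determine $Z$.

**Bulk equations.** Take all fields proportional to $e^{st+iqx}$ with ${\rm Re}\,s>0$. The physical limit is $s\to-i\omega$ with $q=\omega\sin\theta/c$. Split $\phi=e+o$ into parts even and odd in $k_z$. Equation (3) becomes

$$Le+v_z\partial_zo=0,\qquad Lo+v_z\partial_ze=0,\qquad L=sB+C+iqv_x, \tag{15}$$

and the solution must decay as $z\to\infty$.

**Boundary conditions.** A scattering channel consists of the $\uparrow$ states with transverse momentum and energy $(\vec p,\varepsilon)$ and the $\downarrow$ states with $(-\vec p,-\varepsilon)$. Put

$$\kappa_\sigma=\sqrt{k_\sigma^2-p^2},\qquad \int_p=\int\frac{d^2p}{(2\pi)^3}\int d\varepsilon\,(-f').$$

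In channel integrals, $e_\sigma$ and $o_\sigma$ denote the values at $k_z=+\kappa_\sigma$. A change of variables in Eq. (2) gives

$$(o,v_ze)=2\sum_\sigma\int_po_\sigma^*e_\sigma,\qquad 2\int_p\kappa_\sigma=n_\sigma . \tag{16}$$

Quasiparticles cannot enter the gapped superfluid. For $p>k_\downarrow$ they are reflected specularly. For $p<k_\downarrow$ they undergo Andreev reflection [19] with some probability $A(p)$. Unitarity of the $2\times2$ scattering matrix makes $A$ the same for both species. We leave $0\le A(p)\le1$ arbitrary.

Let $u$ be the velocity of the boundary. In its rest frame the distribution is $\phi-k_zu$, so

$$\phi_\sigma^{\rm out,in}=e_\sigma\pm(o_\sigma-\kappa_\sigma u).$$

Andreev reflection connects an $\uparrow$ particle at energy $\varepsilon$ with a missing $\downarrow$ particle at energy $\delta\mu-\varepsilon$. Since $1-f(-x)=f(x)$, linearization gives

$$\phi_\uparrow^{\rm out}=(1-A)\phi_\uparrow^{\rm in}+A\,(\delta\mu-\phi_\downarrow^{\rm in}),$$

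and likewise with $\uparrow$ and $\downarrow$ exchanged. Thus $j=\phi_\sigma^{\rm out}-\phi_\sigma^{\rm in}$ is the same for both species, and at $z=0$

$$2o_\sigma=2\kappa_\sigma u+j,\qquad (1-A)\,j=A\,(\delta\mu-e_\uparrow-e_\downarrow). \tag{17}$$

For $p>k_\downarrow$, $j=0$. Conservation of momentum and of particles across the boundary gives

$$n_p\delta\mu=2\sum_\sigma\int_p\kappa_\sigma e_\sigma,\qquad n_pv_s=n_pu+\int_pj\equiv I . \tag{18}$$

Consequently $Z=n_p^2\,\delta\mu/I$.

**Variational form.** Put $y=\sqrt A\,(\delta\mu-e_\uparrow-e_\downarrow+j)$. The second condition in Eq. (17) becomes

$$j=\sqrt A\,y,\qquad (1-A)y=\sqrt A\,(\delta\mu-e_\uparrow-e_\downarrow).$$

Consider the Hilbert space of triples $X=(o(z),u,y)$ in which $o$, $v_z\partial_zo$ and $y$ are square integrable and $2o_\sigma(0)=2\kappa_\sigma u+\sqrt A\,y$. On it define

$$\Phi_L(X',X)=\int_p(1-A)\,y'^*y+\int_0^\infty dz\left[(o',Lo)+(v_z\partial_zo',L^{-1}v_z\partial_zo)\right]. \tag{19}$$

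If $X$ solves Eq. (15), the last integrand equals $-\partial_z(o',v_ze)$. By Eq. (16) its integral is $\sum_\sigma\int_p(2\kappa_\sigma u'+j')^*e_\sigma$. The boundary conditions then give

$$\Phi_L(X',X)=\delta\mu\;I(X')^*\qquad\text{for all }X'. \tag{20}$$

Conversely, define $e=-L^{-1}v_z\partial_zo$. Varying $o'$, $y'$ and $u'$ in Eq. (20) returns Eqs. (15), (17) and (18).

Call a bounded, reflection-symmetric operator $L$ *admissible* if its Hermitian part is bounded below by a positive constant. The Hermitian part of $L^{-1}$ then has such a bound too. Equation (20) defines an impedance $Z[L]$ with four properties.

**(P1)** *$Z[L]$ exists, is analytic in $L$, and has positive real part.*

The boundary value of $o$ obeys

$$2\sum_\sigma\int_p|o_\sigma(0)|^2=-2\,{\rm Re}\int_0^\infty(o,|v_z|\partial_zo)\,dz\le\int_0^\infty\left(\|o\|^2+\|v_z\partial_zo\|^2\right)dz .$$

Hence ${\rm Re}\,\Phi_L(X,X)$ controls $o(0)$. The channels $k_\downarrow<p<k_\uparrow$ then control $u$, and the remaining channels control $\sqrt A\,y$. The first term of Eq. (19) controls $\sqrt{1-A}\,y$. So the form is bounded and coercive. By the Lax-Milgram theorem, Eq. (20) has a unique solution. It is analytic in $L$ because it is obtained by inverting an analytic family of operators. Taking $X'=X$ gives $Z=n_p^2\Phi_L(X,X)/|I|^2$, whose real part is positive.

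**(P2)** *$Z[\lambda L]=Z[L]$ for complex $\lambda$, whenever both operators are admissible.*

For $\lambda>0$ this follows by rescaling $z$ in Eq. (19). The admissible values of $\lambda$ form an open convex set, so the identity theorem extends the equality to all of them.

**(P3)** *For Hermitian admissible $L$,*

$$Z[L]=n_p^2\min_{I(X)=1}\Phi_L(X,X). \tag{21}$$

Here $\Phi_L$ is a scalar product. Equation (21) is the Cauchy-Schwarz inequality applied to Eq. (20), with equality for the solution itself.

**(P4)** *If $L$ and $L'$ are Hermitian and admissible, with $\gamma_1L\le L'\le\gamma_2L$, then*

$$\gamma^{-1}\le Z[L']/Z[L]\le\gamma,\qquad\gamma=\sqrt{\gamma_2/\gamma_1}. \tag{22}$$

By (P2) we may rescale $L'$ so that $\gamma^{-1}L\le L'\le\gamma L$. The inverses obey the same inequalities, so $\gamma^{-1}\Phi_L\le\Phi_{L'}\le\gamma\Phi_L$. Equation (21) completes the proof.

### 3-II. Results and discussion

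**Bounds on the impedance.** Consider normal incidence and real $s>0$. Then $L=sB+C\ge sB$, so $L^{-1}\le B^{-1}/s$.

For the upper bound, insert $u=1/n_p$, $y=0$ and $o=k_ze^{-Qz}/n_p$ into Eq. (21), with $Q>0$. Since $Ck_z=0$, Eqs. (5) and (6) give

$$Z\le\frac1{2Q}\left[s\rho_n+\frac{Q^2}{s}\left(K+\tfrac43G\right)\right].$$

The minimum over $Q$ is $Z_+$.

For the lower bound, Eqs. (4) and (16) show that every $X$ satisfies

$$I(X)=(b,v_zo(0))=\int_0^\infty e^{-Qz}\left[Q\,(v_zb,o)-(b,v_z\partial_zo)\right]dz .$$

The Cauchy-Schwarz inequality, $Cb=0$, and Eqs. (5) and (8) give

$$|I|^2\le\frac{Q^2(v_zb,L^{-1}v_zb)+(b,Lb)}{2Q}\,\Phi_L(X,X)\le\frac{Q^2D/s+s\chi}{2Q}\,\Phi_L(X,X).$$

The minimum of the last prefactor over $Q$ is $\sqrt{\chi D}$. We have proved

$$Z_-\le Z[sB+C]\le Z_+\qquad\text{for all }s>0,\text{ all }C\text{ and all }A(p). \tag{23}$$

Define

$$R_0=\max_\pm\left|\frac{\zeta_\pm-1}{\zeta_\pm+1}\right|<1 . \tag{24}$$

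**Collisionless regime.** The collision rate is of order $T^2/T_F$, so $C$ drops out at fixed $\omega$ as $T\to0$. By (P2), $Z=Z[B]$ is then real and independent of frequency. At normal incidence,

$$\boxed{\;\frac W{W_{\rm in}}=\frac{4\zeta}{(1+\zeta)^2}\ \ge\ 1-R_0^2,\qquad\zeta_-\le\zeta\le\zeta_+\;} \tag{25}$$

The absorbed fraction is therefore independent of both temperature and frequency at leading order.

**Arbitrary collision rate.** With collisions, $Z$ is complex at real frequency, and Eq. (23) must be continued analytically. The operator

$$L_\tau=e^{\tau/2}B+e^{-\tau/2}C$$

is admissible throughout the strip $|{\rm Im}\,\tau|<\pi$. Let $R(\tau)$ be the reflection amplitude at normal incidence formed from $Z[L_\tau]$. By (P1), $R$ is analytic and $|R|<1$ in the strip.

By (P2), $Z[L_\tau]=Z[e^\tau B+C]$ for $|{\rm Im}\,\tau|<\pi/2$. This has two consequences. On the real axis, Eq. (23) gives $-R_0\le R\le R_0$. The physical amplitude is the value at $\tau=\ln\omega-i\pi/2$.

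We use the three-lines theorem [20] in the following form. If a subharmonic function is at most $U_1$ in $-\pi<{\rm Im}\,\tau\le0$ and at most $U_0$ on the real axis, then it is at most $(U_0+U_1)/2$ on ${\rm Im}\,\tau=-\pi/2$. Applied to $\ln|R|$, it gives $|R|^2\le R_0$.

A second bound follows from $U=|{\rm Re}\,{\rm arcosh}(R/R_0)|$. This is the Green function of the segment $[-R_0,R_0]$ composed with $R(\tau)$. It is subharmonic and vanishes for real $\tau$. The level curves of the Green function are ellipses, which gives

$$R_0\sinh U\le|R|\le R_0\cosh U .$$

Hence $U\le U_1={\rm arsinh}(1/R_0)$ in the strip, and $|R|\le R_0\cosh(U_1/2)$ at the physical point. For every collision operator and every ratio of frequency to collision rate, we obtain

$$\boxed{\;\frac W{W_{\rm in}}\ \ge\ 1-\min\left\{R_0,\ \tfrac12R_0\left(R_0+\sqrt{1+R_0^2}\right)\right\}>0\;} \tag{26}$$

**Unitarity.** With the equal-mass data of Eq. (13), any $G\le2P$ gives $R_0\simeq0.166$. Then $W/W_{\rm in}\ge0.97$ in the collisionless regime and $W/W_{\rm in}\ge0.90$ at any collision rate. Even $G=5P$, more than three times the estimate in Section 2-II, leaves the collisionless absorption above $0.90$. These numbers carry the uncertainties of Ref. [4], but need no information about the interface profile.

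This can be tested with a superfluid slab of thickness $\ell$ between thick normal regions. Its standing waves obey $R^2e^{2i\omega\ell/c}=1$, so their amplitude decays at the rate $(c/\ell)\ln(1/|R|)$. For $R_0\simeq0.166$ this rate is at least about $1.8\,c/\ell$ at zero temperature.

**Closed form.** If $F=C=0$, incoming quasiparticles are undisturbed. Then $e_\sigma=o_\sigma$ at the boundary, for every angle of incidence. Equation (17) gives $j=A(\delta\mu-\kappa_+u)$, where $\kappa_+=\kappa_\uparrow+\kappa_\downarrow$. Define

$$g_l=\int_{p<k_\downarrow}A\,\kappa_+^l,\qquad\Gamma=2\sum_\sigma\int_p\kappa_\sigma^2=\frac34\sum_\sigma n_\sigma k_\sigma .$$

Equation (18) becomes $(n_p-g_1)\delta\mu=(\Gamma-g_2)u$ and $I=(n_p-g_1)u+g_0\delta\mu$. Therefore

$$\frac{n_p^2}{Z}=g_0+\frac{(n_p-g_1)^2}{\Gamma-g_2}. \tag{27}$$

The first term describes pair conversion at a fixed boundary, and the second describes the motion of the boundary. For $A=0$ one recovers the impedance $Z=\Gamma$ of a piston in an ideal Fermi gas.

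A fully polarized normal component is an ideal gas, so $Z=\tfrac34n_\uparrow k_\uparrow$ at any coupling. At unitarity, let $\xi$ be the ratio of the superfluid energy to that of the ideal mixture, and let $k_p^3=6\pi^2n_p$. Equality of pressures gives $(k_\uparrow/k_p)^5=\xi M/m_\downarrow$, while $c^2=\xi k_p^2/(3m_\uparrow m_\downarrow)$. Thus

$$\zeta=\frac{3\sqrt3}{4}\left(\frac{\xi}{m_r}\right)^{3/10}(1+m_r)^{-1/5}. \tag{28}$$

For a light majority at $m_r=6.5$, Ref. [5] reports $\xi=0.390(5)$ and a minority concentration $0.02(2)$. Treating that phase as fully polarized gives $\zeta\simeq0.37$ and $W/W_{\rm in}\simeq0.79$.

**Mass ratio in the BCS limit.** Take the collisionless, low-frequency limit first, and then let $k_Fa\to0^-$ at fixed $m_r$. We use three standard facts about this limit [1,2,19]:

- The mismatch $d=k_\uparrow^2-k_\downarrow^2$ at coexistence is of the order of the pairing gap times the mass, so $d/k_F^2\to0$.
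- The densities obey $n_p-n_\sigma=O(k_Fd)$.
- $A(p)\to1$ except at grazing incidence.

Since $F=O(k_Fa)$, property (P4) shows that Eq. (27) holds at normal incidence with relative error $O(k_Fa)$.

Direct integration gives $\int_{p<k_\downarrow}\kappa_+=\tfrac12(n_\uparrow+n_\downarrow)-d^{3/2}/12\pi^2$. With all remaining integrals taken over $p<k_\downarrow$, it follows that

$$n_p-g_1=O(k_Fd)+\int(1-A)\kappa_+ .$$

Using $\kappa_\uparrow-\kappa_\downarrow\ge d/(2\kappa_\uparrow)$, we also have

$$\Gamma-g_2\ge\int\left[(\kappa_\uparrow-\kappa_\downarrow)^2+(1-A)\kappa_+^2\right]\ge\frac{d^2}{32\pi^2}\ln\frac{k_\uparrow^2}{d}+\int(1-A)\kappa_+^2 .$$

By the Cauchy-Schwarz inequality, the second term of Eq. (27) is at most

$$O\!\left(\frac{k_F^2}{\ln(k_F^2/d)}\right)+\int(1-A).$$

This is negligible compared with $g_0\to k_F^2/8\pi^2$. Hence $Z\to\tfrac43n_pk_F$. With $c^2\to k_F^2/(3m_\uparrow m_\downarrow)$, we find

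$$\zeta=\frac{4\sqrt{m_r}}{\sqrt3\,(1+m_r)},\qquad\frac W{W_{\rm in}}=1-\left[\frac{(\sqrt{m_r}-\sqrt3)(\sqrt{3m_r}-1)}{(\sqrt{m_r}+\sqrt3)(\sqrt{3m_r}+1)}\right]^2 . \tag{29}$$

| $m_r$ | 1 | 3 | 4.03 (Dy-K) | 6.7 (K-Li) |
|---|---|---|---|---|
| $\zeta$ | 1.155 | 1 | 0.922 | 0.776 |
| $W/W_{\rm in}$ | 0.995 | 1 | 0.998 | 0.984 |

Reference [7] found a bulk absorption that grows with mass ratio over the range studied. The boundary absorption is not monotonic. It is complete at $m_r=3$ and $m_r=1/3$, where the impedances match.

Like Ref. [7], Eq. (29) refers to coexistence with a uniform normal phase. It does not describe the modulated superfluid that can replace this phase in a narrow window at very weak coupling [21]. At intermediate coupling, the bounds (25) and (26) should be used instead.

**Thermal conductance.** Thermal phonons have $\omega\sim T$ and lie in the collisionless regime. By detailed balance, their absorption and emission give the boundary conductance

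$$h_K=\frac{\pi^2T^3}{30c^2}\,\bar\alpha,\qquad\bar\alpha=\int_0^1\alpha(\theta)\,d(\sin^2\theta). \tag{30}$$

Let $v_*=\max\{c,\ \|1+F\|\max_\sigma v_\sigma\}$, so that $\pm v_x\le v_*B$. Put $\beta=v_*\sin\theta/c$. For $\beta<1$, property (P2) gives $Z=Z[B-v_x\sin\theta/c]$, and this operator lies between $(1-\beta)B$ and $(1+\beta)B$.

The function $4x/(1+x)^2$ has logarithmic derivative with respect to $\ln x$ between $-1$ and $1$. Equations (14) and (22) therefore imply

$$\alpha(\theta)\ge\alpha(0)\cos\theta\sqrt{\frac{1-\beta}{1+\beta}}\ge\alpha(0)(1-\beta),$$

where we used $\cos\theta\ge\sqrt{1-\beta^2}$. At all other angles $0\le\alpha\le1$. Integration gives $\bar\alpha\ge\alpha(0)c^2/(3v_*^2)$, and so

$$\frac{\pi^2(1-R_0^2)}{90\,v_*^2}\,T^3\ \le\ h_K\ \le\ \frac{\pi^2}{30\,c^2}\,T^3 . \tag{31}$$

The power $T^3$ is the usual Kapitza law [14]. Equation (31) shows that no interface profile can make its coefficient arbitrarily small. It therefore exceeds the exponentially small fermionic conductance of Ref. [11] at sufficiently low temperature.

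## 4. Conclusions

The low-temperature absorption of sound in a phase-separated Fermi-Fermi mixture is governed by the phase boundary. The wave moves the boundary and drives pairs across it. Both processes create excitations in the gapless normal component, so neither needs thermal activation.

Within Landau kinetic theory, the absorbed fraction obeys the lower bounds (25) and (26) for every mass ratio, interaction strength and Andreev probability at which the assumed coexistence occurs. The second bound also holds for every collision rate. They indicate nearly complete absorption for equal masses at unitarity. In the BCS limit the absorption depends only on the mass ratio and is complete at mass ratio 3. The same mechanism gives a $T^3$ thermal conductance.

The calculation assumes a normal region thick enough that excitations do not return to the boundary. It does not cover frequencies or temperatures comparable to the gap, where the bulk processes of Refs. [7,9,10] also contribute.

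## Data Availability Statement

No simulations or experiments were performed. All numerical values follow from the displayed formulas and the published inputs of Refs. [4,5].
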